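\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\bw}{\bar w}

\title{Three terms of the extremal function for graph minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c(H)$ be the threshold for $e(G)/|G|$ beyond which $G$ must have an $H$ minor. We prove that every graph $H$ of large average degree $d$ satisfies
\[
\frac{c(H)}{|H|}\le\alpha\sqrt{\log d}+\beta-\frac{3\alpha}{4}\,\frac{\log\log d}{\sqrt{\log d}}+O\Big(\frac{\log\log\log d}{\sqrt{\log d}}\Big),
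\]
where $\alpha=0.319\ldots$ and $\beta=0.357\ldots$. Equality holds for almost all such $H$ and for complete graphs. The first term is due to Thomason and Wales.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{model} of $H$ in $G$ assigns disjoint non-empty connected \emph{branch sets} $U_v\subset V(G)$ to the vertices of $H$, so that adjacent vertices receive sets joined by an edge. It is \emph{rooted} at vertices $r_v$ if $r_v\in U_v$ for all $v$. When a model exists, $H$ is a \emph{minor} of $G$ and we write $G\succ H$.

\begin{dfn}
The number $c(H)$ is the supremum of $e(G)/|G|$ over the non-null graphs $G$ with no $H$ minor.
\end{dfn}

This number is finite by a theorem of Mader~\cite{Mader}. Kostochka~\cite{Kos} and Thomason~\cite{T84} found the order of magnitude of $c(K_t)$, and Thomason~\cite{T01} later showed that $c(K_t)=(\alpha+o(1))t\sqrt{\log t}$, with $\alpha$ as follows.

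\begin{dfn}
Let $\alpha(p)=p/(2\sqrt{\log(1/(1-p))})$ for $0<p<1$, and let $p_0=0.715\ldots$ be the point where it is largest. Put $\alpha=\alpha(p_0)=0.319\ldots$, $\beta=p_0/2=0.357\ldots$ and $x_0=\log(1/(1-p_0))=1.256\ldots$.
\end{dfn}

Myers and Thomason~\cite{MT} extended this formula to graphs with at least $t^{1+\tau}$ edges. For graphs with $t$ vertices and large average degree $d$, Reed and Wood~\cite{RW} proved $c(H)=O(t\sqrt{\log d})$, and Thomason and Wales~\cite{TW} obtained $c(H)\le(\alpha+o_d(1))t\sqrt{\log d}$. Norin, Reed, Thomason and Wood~\cite{NRTW} had shown that almost every such $H$ needs the constant $\alpha$. Smaller leading terms for special kinds of $H$ were found by Wales~\cite{Wales} and by Hendrey, Norin and Wood~\cite{HNW}.

All these results concern the leading term. We carry the bound of Thomason and Wales two terms further, and show that all three terms are best possible. Write
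\[
\varphi(d)=\alpha\sqrt{\log d}+\beta-\frac{3\alpha}{4}\,\frac{\log\log d}{\sqrt{\log d}}.
\]

\begin{theorem}\label{T:main}
There is an absolute constant $C$ such that the following holds for all large $d$. Every graph $H$ with $t$ vertices and average degree $d$ satisfies
\[
c(H)\le t\,\varphi(d)+Ct\,\frac{\log\log\log d}{\sqrt{\log d}} .
\]
For all but a proportion $e^{-t}$ of the graphs with $t$ labelled vertices and $td/2$ edges,
\[
c(H)\ge t\,\varphi(d)-Ct\,\frac{\log\log\log d}{\sqrt{\log d}} .
\]
\end{theorem}

No relation between $t$ and $d$ is assumed. In particular
\[
c(K_t)=\alpha t\sqrt{\log t}+\beta t-\Big(\frac{3\alpha}4+o(1)\Big)\frac{t\log\log t}{\sqrt{\log t}} .
\]
The theorem can also be read in reverse. The average degree up to which $e(G)\ge(\alpha y+\beta)t|G|$ forces every $t$-vertex minor is $y^3e^{y^2}(\log y)^{O(1)}$, as long as this is less than $t$. The leading term alone gives $e^{(1+o(1))y^2}$.

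The upper bound has a dense case and a sparse case, as in~\cite{T01,TW}. At our precision small cutsets cannot be discarded: the graphs giving the lower bound are themselves glued along one. The sparse case (\S\ref{S:sparse}) therefore produces a dense piece together with a set of roots, among which the rest of the graph supplies edges for free. The dense case (\S\ref{S:dense}) builds the remainder of the model, and contains most of the work.

Logarithms are natural. We write $e(V)$ for the number of edges inside $V$ and $e(V,R)$ for the number between $V$ and $R$. The \emph{density} of $V$ is $2e(V)/|V|^2$. The set of vertices outside $U$ with a neighbour in $U$ is $\Gamma(U)$, and $\overline U=U\cup\Gamma(U)$. Throughout, $H$ has $t$ vertices and large average degree $d$, and
\[
l=\sqrt{\log d},\quad g=\log l,\quad L=l^2-3g+12\log g,\quad
m=\Big\lceil t\Big(\alpha\sqrt L+\beta+\frac{\log g}l\Big)\Big\rceil .
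\]
Thus $de^{-L}=l^3/g^{12}$. Asymptotic notation refers to $d\to\infty$ and is uniform in everything else.

\begin{dfn}
Disjoint vertex sets $V,R$ of a graph, with $n=|V|$, form a \emph{dense pair} if $2m\le n\le3m$, $|R|\le0.6t$, the density of $V$ is within $10^{-3}$ of $p_0$, every vertex of $V\cup R$ has at least $0.355n$ neighbours in $V$, and either
\begin{enumerate}
\item[(i)] $e(V)+e(V,R)\ge mn$, or
\item[(ii)] $|R|=\lfloor0.6t\rfloor$ and $e(V)\ge0.995mn$.
\end{enumerate}
\end{dfn}

Here are the results of Sections~\ref{S:dense}, \ref{S:sparse} and~\ref{S:lower}, in that order.

\begin{theorem}\label{T:dense}
Let $(V,R)$ be a dense pair in $G$. For some $S\subset V(H)$, the graph $G[V\cup R]$ contains a model of $H-E(H[S])$ with $|U_v\cap R|=1$ for $v\in S$ and $U_v\cap R=\emptyset$ for $v\notin S$.
\end{theorem}

\begin{theorem}\label{T:sparse}
Let $G$ be minor-minimal subject to $e(G)\ge m|G|>0$, and suppose $G\not\succ H$. Then $G$ has a dense pair $(V,R)$ such that, for every $S\subset V(H)$ and all distinct $r_v\in R$ $(v\in S)$, the graph $G-V$ contains a model of $H[S]$ rooted at the $r_v$.
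\end{theorem}

\begin{theorem}\label{T:lower}
Let $H$ be uniformly random with $t$ vertices and $td/2$ edges. With probability at least $1-e^{-t}$ we have $c(H)/t\ge\alpha\sqrt{l^2-3g-\log g}+\beta-O(1/l)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $c(H)>m$, some graph satisfies the hypotheses of Theorem~\ref{T:sparse}. Apply Theorem~\ref{T:dense} to its dense pair, and let $r_v$ be the vertex of $U_v\cap R$ for $v\in S$. Adding a model of $H[S]$ in $G-V$ rooted at the $r_v$ gives a model of $H$, a contradiction. So $c(H)\le m$. Both $m/t$ and the bound in Theorem~\ref{T:lower} equal $\varphi(d)+O((\log g)/l)$.
\end{proof}

\section{The Dense Case}\label{S:dense}

Each vertex of $H$ grows a random branch set until the set is strong enough. Randomizing the meaning of ``enough'' controls the loss from rounding, which is the source of $\beta$. The sets are so small that an independent choice could leave about $l^3$ edges missing at each vertex, so we must choose them jointly.

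This can be done by a random greedy process, provided that only a tiny proportion of pairs of sets have similar non-neighbourhoods. When that condition fails, we show that many non-neighbourhoods can be concentrated in a few small sets. The other branch sets can mostly avoid these, which saves even more.

Throughout the section $\zeta=e^{-\sqrt l}$ and $\eta=e^{-l^{3/2}}$.

\subsection{Matchings with few conflicts}

Let $E$ be a finite linearly ordered collection of \emph{items}. Each item $e$ is a non-empty set of $O(l)$ \emph{points} and has a weight $\mu(e)\ge0$; repeated sets are allowed. A pair $\{e,f\}$ has weight $\mu(e)\mu(f)$. Certain pairs of disjoint items, of total weight $W$, are declared \emph{tight}. For a point $x$, let $E_x$ be the set of items containing $x$. For an item $f$, let $F_f$ be the set of its tight partners and $E_f$ the set of those that precede $f$.

The next lemma is a relative of the conflict-free matching theorems of~\cite{DP,GJKKL}, which concern fixed uniformity. The reweighting is in the style of Johansson~\cite{Joh}. The idea of following codegrees through the process is taken from Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS}.

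\begin{lemma}\label{L:match}
Let $l^{3/2}\le\lambda\le l^3$. Suppose that, for all points $x\ne y$ and all items $f$,
\begin{enumerate}
\item $\mu(E_x)\le1$ and $\mu(F_f)\le d^2$,
\item $\mu(E_x\cap E_y)\le\eta$ and $\mu(E_x\cap F_f)\le\eta$, and
\item the items $f'$ with $\mu(E_f\cap E_{f'})>\zeta^2$ have total weight at most $e^{-20\lambda}$.
\end{enumerate}
Then there is a random set $\cM$ of disjoint items with $\Pr(e\in\cM)\le\mu(e)$ and $\Ex|\cM|\ge(1-2l^{-10})\mu(E)$, and with two further properties. From any family of pairs of disjoint items, of weight $W'$, it contains on average at most $2W'+\zeta\mu(E)$ pairs. The expected number of $f\in\cM$ with $E_f\cap\cM\ne\emptyset$ is at most $4W/\lambda+\zeta\mu(E)$.
\end{lemma}

\begin{proof}
Put $\delta=l^{-10}$. Multiply the weights by $1-\delta$, and split the items into copies of weight at most $e^{-l^4}$. Call both points and items \emph{clocks}, and say that $e$ \emph{triggers} a clock $x$ if $e\in E_x$. Let $\cK(f)$ consist of $f$ and its points.

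We maintain a number $u_x$ for each clock and a number $Z_{f,\cK}$ for each $\cK\subset\cK(f)$, all initially~$1$. Examine the items in order, and \emph{pick} $e$ with probability $p(e)=\mu(e)Z_{e,\cK(e)}$. Let $Y_e=0$ if $e$ is picked and $Y_e=1/(1-p(e))$ otherwise. Multiply $u_x$ by $Y_e$ for each running clock $x$ triggered by $e$. Multiply $Z_{f,\cK}$ by $Y_e$, once, if $\cK$ contains such a clock, $f$ comes after $e$, and $f$ is not frozen.

A point stops running when $u_x>2/\delta$, and the clock $f$ stops when $u_f>e^\lambda$. Let $h(x,y)$ be the sum of $p(e)$ over the items of $E_x\cap E_y$ examined so far. Items $f,f'$ are \emph{entangled} once $h(x,y)>\zeta$ for some distinct $x\in\cK(f)$ and $y\in\cK(f')$. An item is \emph{frozen} once the items entangled with it have weight more than $e^{-10\lambda}$.

Every $Z_{f,\cK}$ is a martingale, so $e$ is picked with probability $\mu(e)$. Also $Z_{f,\cK\cup\cK'}\le Z_{f,\cK}Z_{f,\cK'}$, so the points of $f$ contribute a factor at most $\Xi=(4/\delta)^{O(l)}=e^{O(gl)}$. Hence all $Z_{f,\cK}\le e^{2\lambda}$ and all $p(e)\le e^{-l^4/2}$. Let $\cM$ consist of the picked items that, when picked, were not frozen and had no stopped point. These items are disjoint.

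\emph{Claim.} Let $F\subset E$, and suppose that either
\begin{enumerate}
\item[(a)] $\mu(F)\le B=\eta$ and $Z_f=Z_{f,\{f\}}$, or
\item[(b)] $F\subset E_{f_0}$ for some item $f_0$, $\mu(F)\le B=\zeta^2$ and $Z_f=Z_{f,\cK(f)}$.
\end{enumerate}
Let $Z_f^*$ be the running maximum of $Z_f$, and $\Phi=\sum_{f\in F}\mu(f)Z_f^*$. Then $\Phi\le4\lambda B$ throughout, except with probability $e^{-l^5}$.

To see this, let $\Psi$ be the martingale starting at $0$ with increments $\sum_{f\in F}\mu(f)(2\lambda-\log Z_f)\Delta Z_f$, omitting terms with $Z_f=0$. The function $\phi(z)=z(1+2\lambda-\log z)$ is concave, is at least $z$ on $[1,e^{2\lambda}]$, and satisfies $\phi(z)-z\phi'(z)=z$. Each $Z_f$ increases until it drops to zero, so $\Phi\le3\lambda B+\Psi$.

The predictable quadratic variation of $\Psi$ is at most
\[
8\lambda^2\sum_{f,f'\in F}\mu(f)Z_f^*\,\mu(f')Z_{f'}^*\,h_{ff'},
\]
where $h_{ff'}\le3\lambda$ sums $p(e)$ over the steps that update both $Z_f$ and $Z_{f'}$ while they are non-zero. Pairs with $f=f'$, or entangled before such a step, contribute at most $6\lambda e^{-8\lambda}\Phi$ to the sum, by the freezing rule. In case~(b), pairs sharing a point contribute $O(l\lambda^2\Xi\eta\Phi)$, provided the conclusion of~(a) holds for all the sets $F\cap E_x$. All other pairs have $h_{ff'}=O(l^2\zeta)$.

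So while $\Phi\le4\lambda B$ the variation is at most $\zeta^{1/2}B^2$, and the increments of $\Psi$ are at most $\zeta B$. By Freedman's inequality~\cite{Fre}, a martingale with increments at most $a$ rises by $B$ within variation $V$ with probability at most $\exp(-B^2/2(V+aB))$. Here that is at most $\exp(-\zeta^{-1/2}/4)$. The proviso in~(b) is automatic when $\mu(F\cap E_x)\le e^{-3\lambda}$, and there are only $O(le^{3\lambda})$ other points. The claim follows.

The claim shows that $\Pr(h(x,y)>\zeta)\le e^{-l^5}$ for distinct clocks $x,y$, unless they are a pair of items as in~(3). Moreover $h(x,y)>\zeta$ requires $\mu(E_x\cap E_y)>e^{-3\lambda}$. By~(1), the items that can become entangled with $f$ therefore have weight at most $4d^4e^{3\lambda}$. Writing $\epsilon_{ff'}$ for the probability of entanglement, we obtain
\begin{equation}\label{E:ent}
\sum_{f'}\mu(f')\epsilon_{ff'}\le2e^{-20\lambda}.
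\end{equation}
In particular $f$ is both frozen and picked with probability at most $2e^{-8\lambda}\mu(f)$.

A product of two of our martingales is a martingale multiplied by $\prod(1-p(\cdot))^{-1}$, taken over the steps that update both. So for disjoint $\cK,\cK'$ the final values satisfy
\begin{equation}\label{E:cor}
\Ex\,Z_{e,\cK}Z_{f,\cK'}\le1+\zeta^{1/2}+e^{4\lambda}\epsilon_{ef}.
\end{equation}

For a point $x$, let $Q_x=\sum_{e\in E_x}\mu(e)Z_{e,\cK(e)-x}$. Its mean is $\mu(E_x)\le1-\delta$. By \eqref{E:ent} and~\eqref{E:cor} its variance is at most $2\zeta^{1/2}\mu(E_x)$. (For pairs sharing a second point, use \eqref{E:cor} with $\{e\},\{f\}$ at the cost of a factor $\Xi^2$; these pairs have weight $O(l\eta)\mu(E_x)$.) While $u_x\ne0$, the step $e$ reduces $1/u_x$ by at most $p(e)/u_x\le\mu(e)Z_{e,\cK(e)-x}$. Hence $x$ stops only if $Q_x>1-\delta/2$. The expected number of picks in $E_x$ after $x$ stops is thus at most
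\[
(4/\delta)\,\Ex[Q_x;\,Q_x>1-\delta/2]=O(\delta^{-3}\zeta^{1/2})\mu(E_x).
\]
Summing over $x$ gives the bound on $\Ex|\cM|$.

Disjoint items $e,f$ are both picked with probability at most $\Ex\,p(e)p(f)$, so \eqref{E:ent} and~\eqref{E:cor} give the bound for pairs. Finally, if $f\in\cM$ and $E_f$ meets $\cM$, then the clock $f$ has stopped, and $\sum_{e\in E_f}p(e)\ge\lambda/2$. This has probability at most $(2/\lambda)\sum_{e\in E_f}\Ex\,p(e)p(f)$, and the same two inequalities finish the proof.
\end{proof}

\subsection{Candidates for branch sets}

Let $(V,R)$ be a dense pair. We shall use the following observation several times.
\begin{equation}\label{E:conn}
\parbox{0.85\textwidth}{A graph of density at least $0.6$, whose minimum degree is at least $0.3$ times its order, is connected and has diameter at most $10$.}
\end{equation}

Move each vertex of $V$ to a reservoir $Q$ with probability $l^{-2}$. By Chernoff's inequality we may assume that $|Q|\ge t/2l$, that $Q$ has density at least $0.7$, and that every vertex of the pair has at least $0.35|Q|$ neighbours in $Q$. From now on $V$ is what remains, and $n=|V|$. If $|R|<t/l$, replace $R$ by $\emptyset$. Every vertex of $V\cup R$ still has at least $0.35n$ neighbours in $V$, and (i) or~(ii) holds with $m-O(t/l)$ in place of $m$. Put $k=|R|$ and $\kappa=k/t$, and let $S$ be any $k$ vertices of $H$.

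Let $\nu$ be the uniform probability measure on $V$, and let $N(A)$ be the set of vertices of $V\cup R$ with no neighbour in $A$. For $y\in V\cup R$ put
\[
q_y=\nu(N(y)),\qquad w_y=\min\{3,\log(1/q_y)\}\in[0.43,3].
\]
Let $\bw$ and $\bw_R$ be the means of $w_y$ on $V$ and on $R$ (zero if $R=\emptyset$). Let $p=1-e^{-x}$ be the density of $V$, and put
\[
\rho=\sum_y\nu(y)(w_y-x)^2,\qquad \ell=\sqrt{L/\bw},\qquad \ell^*=\ell+1-\kappa(1+\bw_R/\bw).
\]

\begin{lemma}\label{L:budget}
There is an absolute constant $c_1>0$ such that $n/t\ge\ell^*+c_1l\rho+(\log g)/l$ in case~(i). In case~(ii), $n/t\ge0.99\ell$.
\end{lemma}

\begin{proof}
We have $1.25<x<1.27$, and so $w_y\ge x+1-q_ye^x+(w_y-x)^2/5$. This is immediate if $w_y=3$, and otherwise follows from $u-1+e^{-u}\ge u^2/5$ for $u\le2$. Averaging gives $\bw-x\ge\rho/5$. The maximum of $\alpha(\cdot)$ is non-degenerate, so for some absolute $c>0$,
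\[
2\alpha/p\ge x^{-1/2}+c(p-p_0)^2\ge\bw^{-1/2}+c(p-p_0)^2+c(\bw-x).
\]
In case~(ii) we now need only $pn/2\ge0.994m$.

Stationarity of $\alpha(\cdot)$ at $p_0$ means that $\beta=x_0e^{-x_0}$. So the inequality $w_y\ge x_0+1-q_ye^{x_0}$ can be written as $1-q_y\le\beta(1+w_y/x_0)$. Condition~(i) says that $pn/2+\sum_{y\in R}(1-q_y)\ge m-O(t/l)$. Therefore
\[
\frac nt\ge\frac{2\alpha}p\sqrt L+\frac{p_0}p\Big(1-\kappa\Big(1+\frac{\bw_R}{x_0}\Big)\Big)+\frac{2\log g}l-O(1/l).
\]
Replacing $p_0/p$ by $1$ and $x_0$ by $\bw$ costs $O(|p-p_0|+\bw-x)$. This is at most $\frac c2\sqrt L\,((p-p_0)^2+\bw-x)+O(1/l)$, and the lemma follows.
\end{proof}

Fix an integer $j$ with $0.48l\le j\le l$, to be specified below. A \emph{candidate} $A=(C,T)$ consists of a \emph{core} $C\in V^j$ and a \emph{tail} $T$. The tail is a possibly empty sequence from $V$, preceded by one vertex of $R$ if the candidate is \emph{rooted}. Let $P(A)$ be the probability of obtaining $A$ when each entry is drawn uniformly from $V$ or $R$, as appropriate. Write $w(C)$ and $w(T)$ for the sums of $w_y$ over the entries. Define
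\[
\omega_C(y)=\nu(y)e^{jw_y}1_{y\in N(C)},\qquad M=\omega_C(V),\qquad M_R=\frac1k\sum_{y\in R\cap N(C)}e^{jw_y},
\]
with $M_R=0$ if $k=0$, and put $D=|w(C)-j\bw|$. For a random core, $\Ex\,\omega_C(y)\le\nu(y)$, $\Ex M_R\le1$ and $\Ex D^2\le j\rho$. Let $\psi(C)=\log M$ if $M\ge1$, and $\psi(C)=M-1$ otherwise. Then $M\le e^{\psi}$ and $\Ex\psi\le-0.3\Pr(M>2)$. The \emph{strength} of $A$, and a measure attached to $A$, are
\[
\sigma(A)=\tfrac12\big(w(C)-\psi(C)\big)+w(T),\qquad \nu_A(y)=e^{w(T)-\psi(C)}\omega_C(y)1_{y\in N(A)} .
\]
We regard a core as a candidate with empty tail, so that $\nu_C(V)\le1$.

\begin{dfn}
A core is \emph{good} if
\begin{itemize}
\item its entries are distinct and span a connected graph,
\item each entry is adjacent to at least $j/10$ of the first $\lfloor j/2\rfloor$ entries, and
\item $D\le g\sqrt l$, $M_R\le l^{11}$, and $\omega_{C^-}(V)\le l^{11}$ whenever $C^-$ is $C$ with one entry deleted.
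\end{itemize}
It is \emph{nice} if in addition $M\le2$, $M_R\le g^4$ and $D\le1$.
\end{dfn}

By~\eqref{E:conn} and the inequalities of Hoeffding and Markov, a random core is good with probability $1-O(l^{-10})$. It fails to be nice with probability at most $\Pr(M>2)+j\rho+2g^{-4}$. If $C$ is good, then $M\le l^{11}$ and $N(C)$ contains at most a proportion $e^{-0.4j}$ of each of $V$ and $R$.

Order the candidates by decreasing $w(C)+\psi(C)$. If $A'=(C',T')$ precedes $A=(C,T)$, then
\begin{equation}\label{E:order}
\sigma(A)+\sigma(A')\le w(C')-\psi(C)+w(T)+w(T').
\end{equation}

\begin{lemma}\label{L:pair}
Fix the tail lengths $i,i'$ of two candidates, and which of them are rooted. Summing over the pairs with good cores and no edge between them,
\[
\sum P(A)P(A')e^{j(\sigma(A)+\sigma(A'))}\le2l^{11(i+i')}.
\]
The sum is $O(g^4)$ if the cores are nice, $i,i'=O(1)$, and at most one candidate is rooted.
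\end{lemma}

\begin{proof}
Consider the terms in which $A'$ precedes $A$, and apply~\eqref{E:order}. Summing over $T\subset N(C')$ and $T'\subset N(C)$ gives, for each tail entry, a factor $M$ or $M_R$ of the opposite core. Bound these factors, and then sum over $C'\subset N(C)$ to get $\nu_C(V)^j\le1$. The other order is symmetric.
\end{proof}

Each $v\in V(H)$ now draws a random core, and a random root if $v\in S$. It appends random vertices of $V$ to the tail until a stopping rule is met. Our rules will give tails of length $O(l)$ to good cores. Let $\Sigma$ be the expected total number of entries drawn from $V$.

The \emph{item} $(v,A)$ is the set $\{v\}\cup A$, and its weight $\mu(v,A)\le P(A)$ is the probability that $v$ stops at $A$. We keep only the items in which $v$ has degree at most $l^{10}d$, the core is good, and $A$ is connected with distinct entries. Thus $\mu(E)\ge t-O(t/l^{10})$. Items are ordered as their candidates are. Items $(u,A)$ and $(v,A')$ \emph{conflict} if $uv\in E(H)\setminus E(H[S])$ and no edge joins $A$ to $A'$. Conflicting items are disjoint, and tight pairs will always be conflicts.

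If $\Sigma\le n$, conditions (1) and~(2) of Lemma~\ref{L:match} hold, with $\eta/2$ in place of $\eta$. Indeed, by Wald's identity each vertex of $V$ is drawn $\Sigma/n$ times on average, and each root is drawn once on average. Two given points lie in items of weight $O(l^2/t)$. Finally $\mu(E_x\cap F_f)=O(e^{-0.4j(j-1)})$, since a core that conflicts with $A$ lies inside $N(A)$.

\begin{lemma}\label{L:finish}
Let $\mu$ be a weighting of the items, possibly random, that always satisfies the hypotheses of Lemma~\ref{L:match}. Let $W'$ be the weight of the conflicts that are not tight. If $\Ex\mu(E)\ge t-O(t/l^{10})$ and
\[
\Ex\Big[\sum\mu(v,A)|A\cap V|+5W/\lambda+5W'\Big]\le n-2t/l,
\]
then the conclusion of Theorem~\ref{T:dense} holds.
\end{lemma}

\begin{proof}
Take $\cM$ from Lemma~\ref{L:match}. For $f=(v,A)\in\cM$, let $z_f$ be the number of earlier members that conflict with $f$. The expectation of
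\[
\sum_{f\in\cM}\big(|A\cap V|+\lceil z_f/l^{20}\rceil\big)+l^6(t-|\cM|)
\]
is at most $n-t/l$. Fix an outcome in which this bound holds.

All but $o(t/l)$ vertices of $V$ have a neighbour in each of any $l^{20}+1$ given good cores. So we can remove all conflicts by adding $\lceil z_f/l^{20}\rceil$ unused vertices of $V$ to each $f$, keeping the sets connected.

At most $n/l^6\le t/l^5$ vertices of $H$ still lack branch sets, and we treat them in turn. For such a vertex $v$, mark one vertex in the branch set of each neighbour placed so far. If $v\in S$, also mark an unused root and give it to $v$. Greedily choose $O(\log(2+\deg v))$ unused vertices of $Q$, and at least one, that dominate the marked vertices. Connect them inside the unused part of $Q$ by~\eqref{E:conn}. By concavity this takes $O(t/l^3)=o(|Q|)$ vertices in all, so it can be completed.
\end{proof}

Case~(ii) can now be settled. Take $j=\lfloor\ell/1.2\rfloor$. Stop when $\sigma(A)\ge j\bw/2$ if $v\in S$, and when $\sigma(A)\ge1.001L/j-j\bw/2$ otherwise. By Wald's identity
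\[
\Sigma/t\le0.6j+0.4\cdot1.001\,\ell^2/j+O(\sqrt l)<0.985\ell .
\]
By Lemma~\ref{L:pair} the conflicts have weight at most $tde^{-1.001L+O(gl)}=o(t/l)$. So Lemma~\ref{L:finish} applies, with no tight pairs. For the rest of the section we assume~(i).

\subsection{Random thresholds}

Let $K=7+\lceil1/c_1\rceil$, and put
\[
j=\lfloor\ell\rfloor-K,\qquad\theta=L/2j,\qquad\gamma=g^3/l,\qquad J=1+\lceil\kappa l\rceil .
\]
Choose $h$ uniformly from $\{0,1/J,\dots,(J-1)/J\}$ and each $h_v$ uniformly from $[0,1/J]$, all independently. Put
\[
\theta_v=\theta+(h_v+h)\bw\quad(v\notin S),\qquad\theta_v=\theta+(h_v-h)\bw\quad(v\in S).
\]
Then $\theta_u+\theta_v\ge2\theta$ unless both $u$ and $v$ lie in $S$. Also $\theta_v$ is uniform on $[\theta_v^-,\theta_v^-+\bw]$, where $\theta_v^-=\theta$ for $v\notin S$ and $\theta_v^-=\theta-\bw+\bw/J$ for $v\in S$.

Some candidates will be \emph{guarded}, always including those whose cores are not nice. Let $\varepsilon(A)=\gamma(1+D)$ if $A$ is guarded, and $\varepsilon(A)=0$ otherwise. The vertex $v$ stops as soon as
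\[
\sigma(A)\ge\theta_v+\varepsilon(A).
\]
Tails then have length $O(g+D)$ for good cores and $O(1)$ for nice cores. The weights $\mu$ and the number $\Sigma$ are computed conditionally on $h$.

Let $A_i$ be the candidate of $v$ after $i$ vertices have been appended, ignoring the stopping rule. With $\chi(z)=\min\{1,(1+z/\bw)^+\}$, the mean of $\Sigma$ over $h$ is at most
\begin{equation}\label{E:star}
\Sigma^*=\sum_v\Big(j+\sum_{i\ge0}\Ex\,\chi\big(\theta_v^-+\varepsilon(A_i)-\sigma(A_i)\big)\Big).
\end{equation}

\begin{lemma}\label{L:size}
Suppose $\rho\le g/l$. If no candidate with a nice core is guarded, then $\Sigma^*\le n-t(\log g)/2l$. Guarding further candidates, of $P$-measure $u$, increases the term of each $v$ by $O(\gamma\min\{u,1\})$.
\end{lemma}

\begin{proof}
Let $\Delta\ge0$, and let $s_i$ be a sum of $i$ independent copies of $w_y$. We have $\sum_{i\ge0}\chi(\Delta-i\bw)=\Delta/\bw+1$ and $\Ex|s_i-i\bw|\le\sqrt{i\rho}$. Since only $O(1+\Delta)$ terms can be non-zero,
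\begin{equation}\label{E:renew}
\sum_{i\ge0}\Ex\,\chi(\Delta-s_i)=\Delta/\bw+1+O\big(\sqrt\rho\,(1+\Delta)^{3/2}\big).
\end{equation}
Apply this with $\Delta=\Delta_0^++\varepsilon(A_0)$, where $\Delta_0=\theta_v^--\sigma(A_0)$. We have
\[
j+\frac{\Ex\Delta_0}{\bw}+1=\frac j2+\frac{\ell^2}{2j}+1+\frac{\Ex\psi}{2\bw}-1_{v\in S}\Big(1+\frac{\bw_R}{\bw}-\frac1J\Big).
\]
The average of this over $v$ is at most $\ell^*-\Pr(M>2)/20+O(1/l)$.

There are three corrections. First, $\theta-j\bw/2\ge K\bw$, so $\Delta_0\ge(K-D)/2$ and $\Ex(\Delta_0^+-\Delta_0)\le\Ex D^2/8K\le c_1l\rho/8$. Secondly, $\Ex\,\varepsilon(A_0)\le2\gamma\Pr(M>2)+O(\gamma l\rho+1/l)$. Thirdly, the error in~\eqref{E:renew} has mean $O(\sqrt\rho\,(1+l\rho))\le c_1l\rho/8+O(1/l)$. Lemma~\ref{L:budget} now gives the first assertion. The second holds because $\chi$ is Lipschitz and a nice core has $O(1)$ non-zero terms.
\end{proof}

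\begin{lemma}\label{L:conf}
\begin{enumerate}
\item The conflicts with a guarded member, or with $\sigma(A)+\sigma(A')\ge2\theta+\gamma$, have weight $o(t/l)$ for every $h$.
\item The conflicts between items with nice cores have weight $O(tJl/g^8)$ on average over $h$.
\item Let $f=(v,A)$ have a nice core, and let $f'=(v',A')$. The items with nice cores that precede $f$ and conflict with both $f$ and $f'$ have weight at most $l^{14}\nu_A(N(A'))^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A conflict as in~(1), with tail lengths $i$ and $i'$, has $j(\sigma(A)+\sigma(A'))\ge L+\Omega(g^2(1+i+i'))$. By Lemma~\ref{L:pair} the total weight is at most $tde^{-L-\Omega(g^2)}$.

For~(2), fix an edge $uv$ with $u\notin S$ and candidates $A,A'$, and let $z=\sigma(A)+\sigma(A')-2\theta$. If $\theta_u\le\sigma(A)$ and $\theta_v\le\sigma(A')$, then $\theta_u$ lies in a given interval of length $z$, and $h_v\bw\le z$. As $\theta_u$ and $h_v$ are independent, this has probability at most $Jz^2\le2Je^{jz}/j^2$. Lemma~\ref{L:pair} bounds the mean weight by $O(tde^{-L}g^4J/l^2)$.

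For~(3), such an item $(u,A'')$ has weight at most $P(A'')e^{j(\sigma(A)+\sigma(A''))-L}$. Apply~\eqref{E:order}, sum over its tail, and then sum over its core, which lies in $N(A)\cap N(A')$. This gives $O(g^4e^{-L})\nu_A(N(A'))^j$ for each of the at most $l^{10}d$ choices of $u$.
\end{proof}

If $\rho>g/l$, guard every candidate. Wald's identity gives $\Sigma/t\le\ell+O(\sqrt{l\rho})$, which is less than $n/t-1$ by Lemma~\ref{L:budget}. Lemmas~\ref{L:conf}(1) and~\ref{L:finish} then finish the proof. So from now on $\rho\le g/l$.

\subsection{Labels and clusters}

Let $\cA$ be a family of unrooted candidates with nice cores and tails of length $O(1)$, with $P(\cA)\le1$. Fix constants $a>0$ and $0<\delta\le0.1$, and a number $I\ge l^2$. Say that $A'\in\cA$ \emph{resembles} $A\in\cA$ if $\nu_A(N(A'))>a+\delta$. Call $A$ \emph{free} if the candidates resembling it have $P$-measure at most $e^{-I}$.

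Free candidates will satisfy condition~(3) of Lemma~\ref{L:match}. The others are described by the next lemma, whose proof is a form of dependent random choice (see~\cite{FS}). Put $s=\lceil2I/\delta j\rceil+1$.

\begin{lemma}\label{L:label}
Every $A\in\cA$ that is not free can be given a random \emph{label} $\xi$, and every label a set $Y(\xi)\subset V$ and numbers $\Pi(\xi),\Pi'(\xi)$, so that the following hold.
\begin{enumerate}
\item Always $\nu_A(Y(\xi))\ge a$ and $\sum_{z\in Y(\xi)}\nu(z)e^{jw_z}\le2e^{\delta j}$.
\item $\Pr(\xi\mid A)\le\Pi'(\xi)$, and $\sum_\xi\Pi'(\xi)\le e^{2I+O(s)}$.
\item Split items according to the labels of their candidates, or of their cores. Then the items with label $\xi$ that contain a given point have weight at most $\Pi(\xi)$, and $\sum_\xi\Pi(\xi)\le l^{O(s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a sequence $\xi$ from $V$, let $P(\xi)=P\{A'\in\cA:\xi\subset N(A')\}$ and $Y(\xi)=\{z:P(\xi z)>e^{-\delta j}P(\xi)\}$. Nice cores have $M\le2$, so $\sum_z\nu(z)e^{jw_z}P(\xi z)\le2P(\xi)$. This gives the second part of~(1).

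Given $A$, begin with the empty sequence. \emph{Fail} if $P(\xi)<e^{-2I}$. Otherwise \emph{succeed} if $\nu_A(Y(\xi))\ge a$. Otherwise append a vertex outside $Y(\xi)$, chosen with probability proportional to $\nu_A$, and repeat. The procedure ends within $s$ steps.

If $A'$ resembles $A$, then $\nu_A(N(A')\setminus Y(\xi))>\delta$ at each step. As $\nu_A(V)=O(1)$, the final sequence lies in $N(A')$ with probability at least $c^s$, for a constant $c>0$. If success had probability below $c^s/2$, summing over $A'$ would give $e^{-I}c^s/2\le e^{-2I}$, which is false. Let the label be the final sequence conditioned on success. Then (1) holds, and
\[
\Pr(\xi\mid A)\le e^{O(s)}\prod_{z\in\xi}\omega_C(z).
\]

For~(2), take $\Pi'(\xi)=e^{O(s)}\prod_{z\in\xi}\nu(z)e^{jw_z}$. Then $\sum\Pi'(\xi)P(\xi)\le e^{O(s)}$, and every label has $P(\xi)\ge e^{-2I}$.

For~(3), let $C^-$ be uniform in $V^{j-1}$, and put
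\[
\Pi_0(\xi)=\Ex\Big[\prod_{z\in\xi}\omega_{C^-}(z)\,;\ \omega_{C^-}(V)\le l^{11}\Big].
\]
These numbers sum to $l^{O(s)}$. Deleting an entry of $C$ can only increase $\omega_C$. So, conditionally on the value of any one entry, a random candidate of a given length has label $\xi$ with probability at most $e^{O(s)}\Pi_0(\xi)$. Since $tj/n=O(1)$ and $|S|=|R|$, we may take $\Pi=e^{O(s)}\Pi_0$.
\end{proof}

We use labels to let some candidates stop early. Guard every candidate, and give some of them a \emph{bonus} $b>0$. This means that $\sigma(A)+b$ replaces $\sigma(A)$ in the stopping rule and in~\eqref{E:star}. A bonus has a \emph{witness} $A^\circ$. This is either the unrooted candidate itself, or a core all of whose rooted candidates receive the bonus.

A witness may be assigned at random to a \emph{cluster}, and its items are split accordingly. Each cluster \emph{forbids} certain cores; nothing is forbidden for a witness without a cluster. The bonus is \emph{justified} if, under every assignment,
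\[
\nu_{A^\circ}^{\,j}\{\text{cores that are not forbidden}\}\le e^{-2jb}.
\]

\begin{lemma}\label{L:cluster}
Suppose the bonuses are justified and $\Sigma^*\le n-3t/l$. Suppose that the clusters $X$ have numbers $\pi_X>0$ such that, for every $h$,
\begin{enumerate}
\item the items of $X$ containing a given point have weight at most $\eta^4\pi_X$,
\item $\sum_X\pi_X\,\nu^j\{\text{good cores forbidden by }X\}\le\eta$, and
\item $\sum_XW_X/\pi_X=o(t/l)$, where $W_X$ is the weight of the conflicts inside $X$.
\end{enumerate}
Then the conclusion of Theorem~\ref{T:dense} holds, even if items of weight $O(t/l^{10})$ are first discarded.
\end{lemma}

\begin{proof}
We first check that Lemma~\ref{L:pair} holds with bonuses, for pairs in which neither core is forbidden for the other candidate. Replace $\psi(C)$ by $\psi(C)-2b$ in the order and in~\eqref{E:order}. If the later candidate $A$ has no bonus, nothing changes. If its witness is its core, the final sum over $C'$ gains the required factor $e^{-2jb}$. If its witness is $A$, keep $T$ fixed and sum over $T'$ and then over $C'\subset N(A)$, obtaining at most $l^{11i'}P(A)$. So, as in Lemma~\ref{L:conf}(1), such conflicts have weight $o(t/l)$.

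Fix $h$ with $\Sigma\le\Sigma^*$. Dividing a cluster and its number $\pi_X$ into equal parts preserves (1)--(3), so assume that all $\pi_X\le1$. Keep each cluster independently with probability $\pi_X$, and divide its weights by $\pi_X$ if it is kept. The new weighting $\mu'$ has mean $\mu$.

For $F\subset E_x$, condition~(1) gives $\operatorname{Var}\mu'(F)\le\eta^4\mu(F)$. Hence
\[
\Ex\big[\mu'(F);\ \mu'(F)>\mu(F)+\eta/2\big]\le6\eta^2\mu(F).
\]
Delete the items of every set $E_x$ or $E_x\cap E_y$ whose weight has grown by more than $\eta/2$. Delete also every item whose core is forbidden by a kept cluster other than its own. Then divide all weights by $1+\eta$. By~(2) and independence, the expected loss of weight is $O(\eta t)$.

The surviving conflicts have expected weight $o(t/l)$: those inside a cluster by~(3), and the others by the first paragraph. Apply Lemma~\ref{L:finish} with no tight pairs.
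\end{proof}

Condition~(3) is vacuous when only vertices of $S$ use clusters. Otherwise we need the following lemma.

\begin{lemma}\label{L:pin}
There is an absolute constant $0<c_2<1/2$ with this property. For every probability measure $\tau\le d^9\nu^j$ on good cores there is a probability measure $\tau''\le d^{1/10}\tau$ such that two independent samples from $\tau''$ are non-adjacent with probability at most $d^{-c_2}$.
\end{lemma}

\begin{proof}
Let $\epsilon=10^{-4}$. Choose a probability measure $\pi$ on $V$ maximizing $\Ex_\tau\prod_{y\in C}(\pi(y)/\nu(y))^\epsilon$. The maximum is at least $1$. Let $\tau'$ be $\tau$ reweighted by this product, and let $\Lambda=\Ex_{\tau'}\sum_{y\in C}\log(\pi(y)/\nu(y))$. The relative entropies satisfy
\[
\KL(\tau'\|\tau)\le\epsilon\Lambda,\qquad\Lambda+\KL(\tau'\|\pi^j)=\KL(\tau'\|\nu^j)\le\epsilon\Lambda+9l^2 .
\]
So $\KL(\tau'\|\tau)\le l^2/1000$ and $\KL(\tau'\|\pi^j)\le9l^2$. For $Y\subset V$, compare $\pi$ with $\pi(\cdot\mid Y)$ and with $\frac12(\pi+\pi(\cdot\mid Y))$. Maximality gives
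\begin{equation}\label{E:tilt}
\tau'(C\subset Y)\le\pi(Y)^{\epsilon j},\qquad\tau'(|C\cap Y|\ge j/10)\le\big(2\pi(Y)^{1/10}\big)^{\epsilon j}.
\end{equation}

Choose $c>0$ with $(2c^{1/10})^\epsilon\le e^{-10^4}$, and call $y$ \emph{low} if its neighbourhood has $\pi$-measure at most $c$. Let $Y_C$ be the set of low vertices with at least $j/10$ neighbours in the first half of $C$. By~\eqref{E:tilt} and Markov's inequality, $\pi(Y_C)\le10e^{-10^4j}$ with $\tau'$-probability at least $0.9$.

Consider the event that this bound holds and yet $j/3$ entries of the second half lie in $Y_C$. Its $\pi^j$-measure is at most $e^{-3000j^2}$. As $j\ge l/2$ and $\KL(\tau'\|\pi^j)\le9l^2$, its $\tau'$-measure is at most $0.1$. Every low entry of a good core lies in $Y_C$. So with $\tau'$-probability at least $0.8$, the core has at least $j/10$ entries that are not low.

By the first part of~\eqref{E:tilt}, with probability at least $0.9$ the vertices of $N(C)$ that are not low have $\pi$-measure at most $10(1-c)^{\epsilon j}$. With probability at least $0.9$ we also have $\tau'(C)\le d^{1/20}\tau(C)$. Let $\tau''\le2\tau'$ be $\tau'$ conditioned on these last three events. The second part of~\eqref{E:tilt} bounds the probability of non-adjacency by $e^{-\Omega(j^2)}$.
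\end{proof}

\subsection{Completing the dense case}

\begin{proof}[Proof of Theorem~\ref{T:dense}]
Recall that we are in case~(i), with $\rho\le g/l$.

\smallskip\noindent\emph{Case 1: $\kappa>g^8/l$.}
Let $K_1\ge1$ be a constant such that $e^{w(T)}\le K_1$ for all items with nice cores. Let $\cA$ be the family of nice cores, with $a=\delta=1/(10K_1)$ and $I=l^3/g^2$.

Suppose first that the non-free members of $\cA$ have measure at most $g^{-4}$. Guard their candidates, and declare the conflicts between unguarded items tight. Put $\lambda=I/50$. If the core of $A'$ does not resemble that of $A$, then $\nu_A(N(A'))\le1/5$. Two items can have a common tight partner only if their vertices of $H$ have a common neighbour of degree at most $l^{10}d$. So, by Lemma~\ref{L:conf}(3), the items in condition~(3) of Lemma~\ref{L:match} have weight at most
\begin{equation}\label{E:exc}
(l^{10}d)^2e^{-I}\le e^{-20\lambda}.
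\end{equation}
By Lemmas~\ref{L:size} and~\ref{L:conf}, the mean of $\Sigma+5W/\lambda+5W'$ is at most $n-t(\log g)/2l+O(t/l)$. Lemma~\ref{L:finish} therefore applies for some $h$.

Suppose instead that the non-free cores have measure more than $g^{-4}$. Guard everything, and give the rooted candidates with these cores the bonus $b=a/8$. The clusters are the labels, and $\xi$ forbids the cores with at least $aj/4$ entries in $Y(\xi)$. Halving $\nu_C$ on $Y(\xi)$ shows that the other cores have $\nu_C^j$-measure at most $2^{aj/4}(1-a/2)^j\le e^{-aj/4}$. So the bonus is justified.

By~\eqref{E:renew} the bonus reduces $\Sigma^*$ by $\Omega(kg^{-4})=\Omega(tg^4/l)$, which outweighs the cost $O(\gamma t)$ of guarding. Take $\pi_\xi=\eta^{-4}\Pi(\xi)$. As $s=O(l^2/g^2)$, these numbers sum to $e^{o(l^2)}$. Since $\nu(Y(\xi))\le e^{-0.3j}$, each label forbids measure $e^{-\Omega(l^2)}$. There are no conflicts inside a cluster, so Lemma~\ref{L:cluster} applies.

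\smallskip\noindent\emph{Case 2: $\kappa\le g^8/l$.}
Now $J\le2g^8$. Guard all rooted candidates, at a cost of $O(\gamma k)=o(t/l)$. Let $\delta_1=c_2/20$, and choose $0<\delta\le\delta_1$ with $4(3\delta)^{\delta_1}\le1/e$. Call an unrooted candidate \emph{critical} if its core is nice and $\theta\le\sigma(A)\le\theta+\gamma$. No critical candidate extends another, so the critical tails of each core have total probability at most~$1$. Let $\cA$ consist of the critical candidates with $\nu_A(V)\le1+\delta$, and take $a=1-2\delta$ and $I=3l^2$. One of three things happens.

\emph{(a) The critical candidates other than the free members of $\cA$ have measure at most $2g^{-4}$.}
Guard them. Declare tight the conflicts between free members of $\cA$; Lemma~\ref{L:conf}(1) covers all other conflicts. Put $\lambda=l^2/50$. If $A'$ does not resemble $A$ then $\nu_A(N(A'))\le1-\delta$, and \eqref{E:exc} holds again. The mean of $W/\lambda$ is $O(t/l)$, and we finish by Lemma~\ref{L:finish} as in Case~1.

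In the other two situations we guard everything, and give the bonus $b=g^{-6}$ to unrooted candidates of measure $\Omega(g^{-4})$ with $|\sigma(A)-\theta|\le2g^{-7}$. For each of them and each $v\notin S$, the value of $\chi$ in~\eqref{E:star} falls by at least $b/4$. So $\Sigma^*$ falls by $\Omega(tg^{-10})$, far more than the cost of guarding. It remains to find the candidates and verify the other hypotheses of Lemma~\ref{L:cluster}.

\emph{(b) The critical candidates outside $\cA$ have measure more than $g^{-4}$.}
For $r=O(1)$, let $\mathcal C_r$ be the set of nice cores with $|\sigma(C)+r\bw-\theta|\le g^{-7}$, and let $A=(C,T)$ be random with $|T|=r$. By Chebyshev's inequality, $|w(T)-r\bw|\le g^{-8}$ except with probability $O(g^{17}/l)$. So for some $r$,
\[
\Pr\big(C\in\mathcal C_r,\ \nu_A(V)>1+\delta\big)=\Omega(g^{-4}).
\]
On the other hand,
\[
\Ex_T\,\nu_A(V)=\sum_y\nu_C(y)\Big(\sum_{z\in N(y)}\nu(z)e^{w_z}\Big)^r\le\sum_y\nu_C(y)\big(1+O(|w_y-\bw|+\sqrt\rho)\big).
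\]
Since $\nu_C(V)\le1$ and $\Ex\,\nu_C(y)\le e\nu(y)$, we get $\Ex[\nu_A(V)-1;\,C\in\mathcal C_r]\le O(\sqrt\rho)$. Consequently, with probability $\Omega(g^{-4})$ we have $C\in\mathcal C_r$, $|\sigma(A)-\theta|\le2g^{-7}$ and $\nu_A(V)\le1-g^{-5}$. For these candidates the bonus is justified without any clusters.

\emph{(c) The non-free members of $\cA$ have measure more than $g^{-4}$.}
Give them the bonus, and label them by Lemma~\ref{L:label}; here $s=O(l)$. For each label $\xi$ consider the measure $P(A)\Pr(\xi\mid A)\le\Pi'(\xi)P(A)$. While what remains of it has mass at least $d^{-9}\Pi'(\xi)$, its normalized distribution of cores satisfies the hypothesis of Lemma~\ref{L:pin}. We may then remove a proportion $d^{-1/10}$ of it, whose cores have distribution $\tau''$, as a cluster. This produces $O(l^2d^{1/10})$ clusters for each label. The remainders have total mass $e^{-I+O(s)}$, and we discard them.

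A cluster $X$ with label $\xi$ forbids the cores having at least $(1-\delta_1)j$ entries in $Y(\xi)$. As $\nu_A(V\setminus Y(\xi))\le3\delta$, the other cores have $\nu_A^j$-measure at most $4^j(3\delta)^{\delta_1j}\le e^{-j}$. So the bonus is justified. Writing $P_X$ for the mass of $X$, put
\[
\pi_X=\eta^{-4}\Pi(\xi)+d^{1-c_2/2}P_X .
\]
Then $\sum\pi_X\le2d^{1-c_2/2}$. Also $W_X\le td^{1-c_2}P_X^2$, so $\sum W_X/\pi_X\le td^{-c_2/2}$.

In a good forbidden core, the entries in $Y(\xi)$ have $\sum w_y\ge j\bw-g\sqrt l-3\delta_1j$. By Lemma~\ref{L:label}(1), such cores have measure at most
\[
2^j(2e^{\delta j})^j\exp\big(-j^2\bw+jg\sqrt l+3\delta_1j^2\big)\le d^{-1+5\delta_1}=d^{-1+c_2/4}.
\]
All the conditions of Lemma~\ref{L:cluster} hold, and the proof is complete.
\end{proof}

\section{The Sparse Case}\label{S:sparse}

We quote two results of Thomason and Wales.

\begin{theorem}[{\cite[Theorem~2.10]{TW}}]\label{T:TW}
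For $\epsilon>0$ there is $D_1$ such that the following holds. Let $H'$ have average degree $d'>D_1$, and let $\epsilon<p<1-\epsilon$. Let $F$ be an $\epsilon|F|$-connected graph with $e(F)\ge(p+\epsilon)\binom{|F|}2$ and $|F|\ge|H'|\sqrt{\log_{1/(1-p)}d'}$. Then $F$ has a model of $H'$ rooted at any prescribed distinct vertices.
\end{theorem}

\begin{lemma}[{\cite[Lemma~3.1]{TW}}]\label{L:TW}
For $\epsilon,C>0$ there is $D_2$ such that the following holds when $d>D_2$ and $n\ge\epsilon tl$. If a bipartite graph has classes $A,B$ with $|A|\ge D_2n$ and $|B|\le Cn$, and all degrees in $A$ are at least $n$, then it has an $H$ minor.
\end{lemma}

Fix $0<b\le1$ and $\epsilon'>0$. A subgraph of $H$ on at most $bt+2$ vertices can be padded to have order $\lfloor bt\rfloor+2$ and average degree between $bd$ and $d/b$. As $\alpha(\cdot)$ is uniformly continuous, Theorem~\ref{T:TW} gives the following for large $d$.
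\begin{equation}\label{E:root}
\parbox{0.85\textwidth}{If $F$ is $\epsilon'|F|$-connected, has density $p$, and $e(F)\ge(\alpha(p)+\epsilon')btl|F|$, then every subgraph of $H$ on at most $bt+2$ vertices has a model in $F$ with any prescribed roots.}
\end{equation}

Let $G$ be as in Theorem~\ref{T:sparse}. By minimality, each vertex set $U$ spans at most $m|U|$ edges and meets at least $m|U|$ edges, and every edge lies in at least $m$ triangles. It follows that
\begin{equation}\label{E:deg}
\text{every vertex of $\overline U$ has at least $m-|\Gamma(U)|$ neighbours in $U$.}
\end{equation}
Let $\epsilon>0$ be a sufficiently small absolute constant. For $r\in\{2,3\}$, an \emph{$r$-piece} is a non-empty set $U$ with $|\Gamma(U)|\le r\epsilon m$. A \emph{block} is a minimal $2$-piece or a minimal $3$-piece. The main step of the next proof follows the sparse case of~\cite{TW}.

\begin{lemma}\label{L:block}
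Let $V$ be a block and $V\subset U\subset\overline V$. Then $2m\le|U|\le2.8m$, and the density of $U$ is within $10^{-3}$ of $p_0$. Every subgraph of $H$ on at most $0.6t$ vertices has a model in $G[V]$ with any prescribed roots.
\end{lemma}

\begin{proof}
Suppose $G[\overline V]$ had a cutset $X$ with $|X|<\epsilon m$. By~\eqref{E:deg}, every component of $G[\overline V]-X$ meets $V$. Some component contains at most half of $\Gamma(V)$, and its intersection with $V$ is a smaller $r$-piece. Hence $G[\overline V]$ is $\epsilon m$-connected.

Suppose $|V|>D_3m$, where $D_3$ is a large constant. We find disjoint $m/5$-connected subgraphs $T_0,\dots,T_{300}$ of $G[V]$, each of order at most $6m$. Let $B$ be the vertex set of those found so far. At least half the vertices of $V$ have degree at most $6m$. By Lemma~\ref{L:TW}, one of them has fewer than $m/10$ neighbours in $B$. Its neighbours in $V\setminus B$ span a graph of minimum degree at least $0.85m$. This graph contains the next $T_i$, by Mader's theorem that average degree $4k$ forces a $k$-connected subgraph~\cite[Theorem~1.4.3]{Die}.

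Divide $V(H)$ equitably into $25$ parts, and let $H_1,\dots,H_{300}$ be the subgraphs induced by pairs of parts. Choose roots for $H_i$ in $T_i$. By Menger's theorem, join these $24t$ roots to $T_0$ by disjoint paths.

Each $T_i$ has bounded diameter after any $O(t)$ vertices are deleted. So, for $i=1,\dots,300$ in turn, we can replace the part of each path between its first and last vertices in $T_i$ by a path of bounded length in $T_i$, keeping the paths disjoint. Inside $T_0$, join the ends belonging to the same vertex of $H$ by further short disjoint paths. Only $O(t)$ vertices of each $T_i$ have been used. By~\eqref{E:root} with $b=0.08$, the unused vertices of $T_i$ and its roots contain a rooted model of $H_i$. Thus $G\succ H$, a contradiction.

So $|V|\le D_3m$, and the connectivity of $G[\overline V]$ is linear in its order. Also $(1-3\epsilon)m\le e(\overline V)/|\overline V|\le m$. Since $G\not\succ H$, \eqref{E:root} shows that the density $p$ of $\overline V$ has $\alpha(p)\ge\alpha-O(\epsilon)$. By choosing $\epsilon$ small we make $p$ as close to $p_0$ as we wish, and $|\overline V|/m$ as close to $2/p_0=2.795\ldots$. This proves the assertions about $U$. By~\eqref{E:conn} and~\eqref{E:deg}, $G[V]$ is $0.01|V|$-connected, and \eqref{E:root} gives the last assertion.
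\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sparse}]
Put $k=\lfloor0.6t\rfloor$. By Lemma~\ref{L:block}, it suffices to find a dense pair $(V,R)$ such that $R$ is empty or is joined to a block in $G-V$ by $|R|$ disjoint paths avoiding $V$.

Suppose that $V,V'$ are blocks with $V'\cap\overline V=\emptyset$, joined by $k$ disjoint $V$--$V'$ paths. Let $R$ be the set of second vertices of these paths. Then $(V,R)$ is a dense pair of type~(ii), by~\eqref{E:deg}, Lemma~\ref{L:block} and the bound $e(V)\ge(m-|\Gamma(V)|)|V|$, and we are done. So we may assume that any two such blocks are separated by fewer than $k$ vertices.

Call a non-empty set $U$ \emph{linked} if $|\Gamma(U)|<k$ and either $\Gamma(U)=\emptyset$ or there are $|\Gamma(U)|$ disjoint paths from $\Gamma(U)$ to a block $V''$ disjoint from $U$. Such paths avoid $U$. The set $V(G)$ is linked. Take a minimal linked set $U$, and a minimal $2$-piece $V\subset U$. If $U\subset\overline V$, then $(U,\Gamma(U))$ is a dense pair of type~(i), and again we are done.

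Otherwise $U\setminus\overline V$ is a $3$-piece, and contains a block $V'$. Let $(X,Y)$ be a separation of least order with $V\subset X$ and $V'\subset Y$. Its order is less than $k$. If $\Gamma(U)\ne\emptyset$, the highly connected block $V''$ lies in $X$ or in $Y$. Exchanging the roles of $V$ and $V'$ if necessary, assume $V''\subset Y$.

The separation $(X\cup\overline U,\,Y\setminus U)$ has order at least $|\Gamma(U)|$, because $U$ is linked. By submodularity, the separation $(X\cap\overline U,\,Y\cup(V(G)\setminus U))$ has order at most that of $(X,Y)$. It is therefore another least separation of $V$ from $V'$. By Menger's theorem its separator, which contains $\Gamma(U\setminus Y)$, is joined to $V'$ by disjoint paths. The set $U\setminus Y$ meets $V$ and misses $V'$, so it is a smaller linked set. This contradiction completes the proof.
\end{proof}

\section{The Lower Bound}\label{S:lower}

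We glue many copies of a random graph along a set $R$ of about $t/g$ vertices. The order of each copy is just too small for all branch sets to be rounded up to the next integer size. The vertices of $R$ are given slightly low degree, so that they cannot be used to repair the shortage. When $t$ is much larger than $d$ we use a blowup of a random graph, as Norin, Reed, Thomason and Wood~\cite{NRTW} did.

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Let $K_0$ be a large absolute constant. Put $L'=\log(d/(K_0l^3g))$ and
\begin{gather*}
b=\lceil\sqrt{L'/x_0}\,\rceil,\qquad x=L'/b^2,\qquad p=1-e^{-x},\qquad p'=1-e^{-x+3g/b},\\
k=\lceil t/g\rceil,\qquad y=\lceil t/l^2\rceil,\qquad n=(b+1)t-2k-10by .
\end{gather*}
We build a graph $F$ on $V\cup R$, with $|V|=n$ and $|R|=k$. Start from a random graph $F_0$ on $V_0\cup R_0$, with edge probability $p$ inside $V_0$, $p'$ between $V_0$ and $R_0$, and $0$ inside $R_0$. If $t\le d^3$, take $V_0=V$, $R_0=R$ and $F=F_0$. Otherwise take $|V_0|=|R_0|=\lceil d^2\rceil$, and blow up $V_0$ and $R_0$ equitably to $V$ and $R$.

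Let $G$ consist of many copies of $F$ sharing just $R$. With high probability $e(V)$ and $e(V,R)$ are within a factor $1+O(l^{-2})$ of $pn^2/2$ and $p'nk$. As the number of copies grows, $e(G)/|G|$ then tends to
\[
\frac{pn}2+p'k+O(t/l)=\frac p2(b+1)t+O(t/l)=t\big(\alpha\sqrt{L'}+\beta+O(1/l)\big),
\]
because $p=p_0+O(1/l)$. It remains to show that $G\not\succ H$ with the stated probability.

A \emph{pattern} consists of two families of $z$ non-empty subsets of $V\cup R$, all $2z$ sets being disjoint, of one of the following kinds.
\begin{enumerate}
\item $z=y$, and all sets lie in $V$ and have size at most $b-1$.
\item $z=y$, and for some $b\le b'<2b$ the sets of the first family lie in $V$ and have size at most $b'$, while those of the second meet $R$ and have size at most $2b-b'$.
\item $z=\lfloor k/2\rfloor$, and all sets lie in $V$ and have size at most $b$.
\end{enumerate}
Put $q=l^3e^{-L'}$ for the first two kinds and $q=e^{-L'}$ for the third. In every case $qzd/t\ge K_0l^3/3$.

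Two disjoint subsets of $F_0$ obeying the conditions for opposite families are non-adjacent with probability at least $q$. There are $e^{O(l^3)}$ subsets of $F_0$ of size at most $2b$. By Chernoff's inequality and a union bound, we may therefore assume the following for all $z'\ge K_0l^3/3q$. Any two such families of $z'$ sets in $F_0$, all disjoint, have at least $qz'^2/2$ non-adjacent cross pairs.

We claim that every pattern has at least $qz^2/16$ non-adjacent cross pairs. This is immediate if $F=F_0$. Otherwise sample $2\lceil d\rceil$ sets independently from each family. The projections to $F_0$ of two given samples meet with probability $l^{O(1)}/d^2$. So with probability at least $1/2$ there are $\lceil d\rceil$ samples from each family whose projections are all disjoint. They give at least $q\lceil d\rceil^2/2$ non-adjacent pairs, and taking expectations proves the claim.

Say that $H$ \emph{fits} a pattern if the sets can be indexed by distinct vertices of $H$ so that no non-adjacent cross pair corresponds to an edge. There are $e^{O(zl^3)}$ choices for these vertices and the projections of their sets. Each succeeds with probability at most $\exp(-qz^2d/16t)\le\exp(-K_0zl^3/48)$. Also $zl^3\ge tl$. Hence, with probability at least $1-e^{-t}$, the graph $H$ fits no pattern and has an edge between any two disjoint sets of $y$ vertices.

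Suppose such an $H$ has a model in $G$. Let $S$ be the set of vertices whose branch sets meet $R$, so $|S|\le k$. Some component $U$ of $H-S$ contains all but fewer than $y$ of its vertices, and the branch sets of $U$ lie in a single copy of $V$. The \emph{size} of $v\in U\cup S$ is the number of vertices of its branch set in this $V\cup R$. The sizes sum to at most $n+k=(b+1)t-k-10by$.

Let $b'$ be the least integer in $[b,2b)$ such that $2y$ vertices of $U$ have size at most $b'$, or $b'=2b$ if there is none. By the choice of $b'$ and kind~(1), all but $2y$ vertices of $U$ have size at least $b'$. By kind~(2), all but $y$ vertices of $S$ have size at least $2b+1-b'$. If $b'>b$, the sizes therefore sum to at least
\[
(t-|S|)b'+|S|(2b+1-b')-8by\ge(b+1)t-k-8by .
\]
If $b'=b$ the same bound holds, since by kind~(3) fewer than $k$ vertices of $U$ have size at most $b$. Either way we have a contradiction.
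\end{proof}

\section{Further extensions}

We have not determined the fourth term. Write the largest value of $c(H)/t$, for given $t$ and $d$, in the form
\[
\alpha\sqrt{\log d-\tfrac32\log\log d+\vartheta\log\log\log d}+\beta .
\]
Our proofs show that $-1-o(1)\le\vartheta\le O(1)$. We expect that $\vartheta\to-1$, and more precisely that Theorem~\ref{T:lower} is sharp up to its error $O(1/l)$. The argument of \S\ref{S:dense} loses powers of $g$ in Lemma~\ref{L:label} and in the division into two cases, and a proof would have to avoid both losses.

\end{document}
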